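\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hj}{\hat\jmath}
\newcommand{\hn}{\hat\nu}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp estimates and factorization of Dirichlet heat kernels for symmetric Markov processes with damped jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study symmetric pure jump processes whose jumping kernel is comparable to a weakly scaling density divided by an arbitrary non-decreasing damping function. In every fat open set we prove two-sided finite time Dirichlet heat kernel estimates in which distances are not dilated. For the damping $e^{\gamma r^\beta}$ and any unbounded $C^{1,1}$ open set $D\ne\Rd$, we show that the Dirichlet heat kernel factorizes into survival probabilities and the free heat kernel if and only if $\beta\le1$. For $1<\beta<\infty$ we identify the correct boundary factor, and we characterize geometrically the sets in which the factorization holds up to a constant time change.
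\end{abstract}

\section{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ of a Markov process is the transition density of the process killed at its exit time $\tau_D$ from an open set $D\subset\Rd$. For the fractional Laplacian in $C^{1,1}$ open sets it was estimated by Chen, Kim and Song \cite{CKS10}. Bogdan, Grzywny and Ryznar \cite{BGR10} extended the estimate to fat open sets in the form
\begin{equation}\label{fact}
p_D(t,x,y)\asymp\p_x(\tau_D>t)\,\p_y(\tau_D>t)\,p(t,x,y),\qquad 0<t\le T,\ x,y\in D,
\end{equation}
where $p=p_{\Rd}$. Such estimates are now known for many L\'evy processes \cite{BGR14,CKS14}, for non-symmetric processes \cite{CKSV,CS}, and for operators with H\"older coefficients in $C^{1,\alpha}$ sets \cite{CS,SW}. In these works \eqref{fact} itself is obtained for jumping kernels of polynomial decay, or for bounded distances $|x-y|$.

Grzywny, Kim and Kim \cite{GKK}, extending \cite{KK}, treated kernels damped by a factor lying between multiples of $e^{\gamma_1r^\beta}$ and $e^{\gamma_2r^\beta}$, and kernels of finite range ($\beta=\infty$). For $\beta<\infty$ they obtained \eqref{fact} in bounded $C^{1,1}$ open sets. In unbounded sets their two bounds \cite[Theorem 1.5]{GKK} do not match for any $\beta>0$, even if $\gamma_1=\gamma_2$, since the upper bound is evaluated at $|x-y|/6$ or $|x-y|/4$. A similar loss occurs in \cite{CKS12}. For $\beta>1$ the constants in their exponents are unspecified, as they are for the free kernel in \cite{CKK11}, and their main lower bound requires the path distance in $D$ to be comparable to the Euclidean one.

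Estimates without such losses are known in other settings. Kaleta and Sztonyk \cite{KS} characterized by a convolution condition the L\'evy processes whose free density is comparable, off the diagonal and for small $t$, to $t$ times the L\'evy density. Precise exponential asymptotics for compound Poisson processes are given in \cite{GKPZ}, and the Laplacian in a ball is treated in \cite{MS}. In this paper we remove the loss from \cite[Theorem 1.5]{GKK} and determine when \eqref{fact} holds. The coefficient of the jumping kernel is only assumed to be measurable.

\medskip

We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\asymp g$ if also $g\lesssim f$. Let $\phi$ be an increasing function such that, for some $0<\underline\alpha\le\overline\alpha<2$,
\begin{description}
\item[(WS)] \quad$(R/r)^{\underline\alpha}\lesssim\phi(R)/\phi(r)\lesssim(R/r)^{\overline\alpha}$\quad for $0<r\le R$.
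\end{description}
Passing to a comparable function, we take $\phi$ continuous and strictly increasing. Let $\chi:[0,\infty)\to[1,\infty]$ be any non-decreasing function equal to $1$ on $[0,1]$. Put
\[
r_t:=\phi^{-1}(t),\quad \nu(r):=\frac1{r^d\phi(r)},\quad j:=\frac\nu\chi,\quad \hn(r):=\nu(r\vee1),\quad \hj(r):=j(r\vee1).
\]
Let $J(x,y):=\kappa(x,y)j(|x-y|)$, where $\kappa$ is symmetric and measurable and $L_0^{-1}\le\kappa\le L_0$. Let $Y$ be the symmetric pure jump Hunt process with jumping kernel $J$. It is conservative, and $p_D$ is symmetric and continuous; see \cite{CKK09} and \cite[Section 1]{GKK}.

A non-empty open set $D$ is \emph{fat} if there is $\kappa_1>0$ such that $D\cap B(z,\rho)$ contains a ball of radius $\kappa_1\rho$ for all $z\in\overline D$ and $\rho\le1$. Every $C^{1,1}$ open set in the sense of \cite{GKK} is fat, and so is $\Rd$. \emph{Throughout the paper $D$ is fat and $T\in(0,\infty)$ is arbitrary.} Put $\delta_D(x):=\dist(x,D^c)$ and
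\[
\Psi(t,x):=\p_x(\tau_D>t),\qquad \Psi_t(x,y):=\Psi(t,x)\Psi(t,y).
\]
For $t\le T$ the order of $\Psi$ does not depend on $\chi$ (Remark \ref{r:psi}). If $D$ is $C^{1,1}$ and the smoothness conditions {\bf(SD)} and {\bf(K$_\eta$)} of \cite{GKK} hold, then $\Psi(t,x)\asymp1\wedge\sqrt{\phi(\delta_D(x))/t}$ by \cite[Lemmas 5.2, 6.1 and 7.2]{GKK}.

A \emph{chain} with $n\ge1$ steps from $x$ to $y$ is a sequence $x=z_0,\dots,z_n=y$ of points of $D$, not necessarily distinct. For a function $f\ge0$ on $[0,\infty)$ let $f_D$ be the kernel $f(|x-y|)$ on $D\times D$. Products of kernels are compositions on $D$. We define
\[
H_D[f](t,x,y):=\sum_{n\ge1}\frac{t^n}{n!}f_D^n(x,y)=\sum_{n\ge1}\frac{t^n}{n!}\int_{D^{n-1}}\prod_{i=1}^nf(|z_i-z_{i-1}|)\,dz_1\cdots dz_{n-1},
\]
and $j^-_\eps(r):=j(r+\eps)$, $j^+_\eps(r):=j((r-\eps)\vee\eps)$. Our first result needs no further assumption on $\chi$ or $D$.

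\begin{thm}\label{t:series}
Let $0<a\le1$ and $ar_T\le1/4$. There is $c\ge1$ such that for $t\le T$, $x,y\in D$ and $\eps=ar_t$,
\[
\Psi_t(x,y)\,H_D[j^-_\eps](t/c,x,y)\le p_D(t,x,y)\le\Psi_t(x,y)\,H_D[j^+_\eps](ct,x,y).
\]
\end{thm}

To obtain explicit estimates we consider, for $\beta\in[0,\infty]$, the condition
\begin{description}
\item[(E$_\beta$)] $\chi(r)\asymp e^{\gamma r^\beta}$ for some $\gamma>0$ if $\beta<\infty$, and $\chi=\infty$ on $(1,\infty)$ if $\beta=\infty$.
\end{description}
The next theorem identifies the exponent without any hypothesis on the path distance.

\begin{thm}\label{t:exp}
Assume {\bf(E$_\beta$)} and let $0<\eta\le1/4$. There is $c\ge1$ such that the following hold for $t\le T$ and $x,y\in D$ with $|x-y|\ge1$.
\begin{description}
\item{\rm(1)} Let $1<\beta<\infty$, and let $I$ be the infimum of $n\log(e+n/t)+\gamma\sum_{i=1}^n|z_i-z_{i-1}|^\beta$ over all chains from $x$ to $y$. Then
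\[c^{-1}e^{-(1+\eta)I}\le p_D(t,x,y)/\Psi_t(x,y)\le c\,e^{-(1-\eta)I}.\]
\item{\rm(2)} Let $\beta=\infty$, and let $n_\pm$ be the least number of steps of a chain from $x$ to $y$ whose steps have length at most $1\pm\eta$. Then
\[\big(t/(cn_-)\big)^{n_-}\le p_D(t,x,y)/\Psi_t(x,y)\le(ct/n_+)^{n_+},\]
where a bound is read as $0$ if there is no such chain.
\end{description}
\end{thm}

The following theorem decides when \eqref{fact} holds. Condition (a) is the convolution condition used in \cite{KS}.

\begin{thm}\label{t:fact}
{\rm(1)} The following are equivalent.
\begin{description}
\item{\rm(a)} $\hj*\hj\lesssim\hj$, as radial functions on $\Rd$.
\item{\rm(b)} \eqref{fact} holds in every $C^{1,1}$ open set, with constants that may depend on the set.
\item{\rm(c)} In every fat open set, $p_D(t,x,y)\asymp\Psi_t(x,y)\big(r_t^{-d}\wedge tj(|x-y|)\big)$ on $(0,T]\times D\times D$.
\end{description}
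{\rm(2)} Assume {\bf(E$_\beta$)}. If $\beta\in[0,1]$, then {\rm(a)--(c)} hold. If $\beta\in(1,\infty]$, then \eqref{fact} fails in every unbounded fat open set which is not dense in $\Rd$.
\end{thm}

It remains to see what replaces \eqref{fact} when $1<\beta<\infty$. Define
\[
\ell(t,R):=\big(\log(e+R/t)\big)^{1/\beta},\qquad N(t,R):=1+\frac R{\ell(t,R)},\qquad \xi(t,R):=\ell(t,R)^{\beta-1}.
\]
Informally, $Y$ covers a distance $R$ in time $t$ by about $N$ long jumps. The following condition is weaker than the path distance hypothesis of \cite{GKK}.
\begin{description}
\item[(P)] There is $\lambda_1$ such that any distinct $x,y\in D$ are joined by a chain with $\lceil|x-y|\rceil$ steps of length at most $\lambda_1$.
\end{description}

\begin{thm}\label{t:sharp}
Assume {\bf(E$_\beta$)} with $1<\beta<\infty$, and {\bf(P)}. Let $t\le T$ and $x,y\in D$, and let $N$ and $\xi$ be evaluated at $(t,|x-y|)$.
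\begin{description}
\item{\rm(1)} If $|x-y|\ge1$, then, with $H_D:=H_D[\hj]$,
\[\Psi_t(x,y)\,H_D(t/c,x,y)\le p_D(t,x,y)\le\Psi_t(x,y)\,H_D(ct,x,y).\]
\item{\rm(2)} If $|x-y|\ge3$, $x'\in D$ and $|x-x'|\le1/\xi$, then
\[\frac{p_D(t,x,y)}{p_D(t,x',y)}\asymp\frac{\Psi(t/N,x)}{\Psi(t/N,x')}.\]
\end{description}
\end{thm}

Thus the boundary layer has width $\phi^{-1}(t/N)$ rather than $\phi^{-1}(t)$. To compare $p_D$ with $p$ we put $\sigma(r):=(1+r)^{1-\beta/2}$ and introduce an approximate midpoint convexity.
\begin{description}
\item[(M)] There is $\lambda_2$ such that $\big|D\cap B\big(\frac{x+y}2,\lambda_2\sigma(|x-y|)\big)\big|\ge\lambda_2^{-1}\sigma(|x-y|)^d$ for all $x,y\in D$.
\end{description}

\begin{thm}\label{t:mid}
Assume {\bf(E$_\beta$)} with $1<\beta<\infty$. In the following, $(t,x,y)$ ranges over $(0,T]\times D\times D$ and $N=N(t,|x-y|)$.
\begin{description}
\item{\rm(1)} We have $p_D(t,x,y)\lesssim\Psi_t(x,y)p(ct,x,y)$ and $p_D(t,x,y)\lesssim\Psi_{t/N}(x,y)p(t,x,y)$.
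\item{\rm(2)} The bound $p_D(t,x,y)\gtrsim\Psi_t(x,y)p(t/c,x,y)$ holds for some $c\ge1$ if and only if $D$ satisfies {\bf(M)}. In that case {\bf(P)} holds, and in Theorem \ref{t:sharp}{\rm(1)} one may replace $H_D(t,x,y)$ by
\[\sum_{n\ge1}\frac{t^n}{n!}F_n(|x-y|),\qquad F_n(R):=\hj(R/n)^n\,\sigma(R/n)^{d(n-1)}.\]
\item{\rm(3)} Suppose that $D^c$ is bounded and has non-empty interior. Then
$p_D(t,x,y)\asymp\Psi_{t/N}(x,y)\,p(t,x,y)$ if and only if $\beta\le2$.
\end{description}
\end{thm}

\begin{remark}
(i) A convex set containing an infinite open cone satisfies {\bf(M)} for every $\beta$. The complement of a closed ball satisfies it exactly for $\beta\le2$. If $d\ge2$, a slab satisfies it exactly for $\beta\ge2$.

(ii) The constant in the time variable cannot be removed from Theorems \ref{t:series} and \ref{t:sharp}(1). Doubling $\kappa$ turns $p_D(t,x,y)$ into $p_D(2t,x,y)$, which is larger by a factor exponential in $N$ (Proposition \ref{p:time}).

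(iii) The shift $\eps$ cannot be removed for general $\chi$. If $\beta=\infty$, $D=\Rd$ and $|x-y|=1+r_t$, then $H_D(ct,x,y)\lesssim t^2$, whereas the term $n=2$ in Theorem \ref{t:series} gives $p(t,x,y)\gtrsim t$ for small $t$.

(iv) We do not obtain counterparts of Theorems \ref{t:sharp} and \ref{t:mid} for $\beta=\infty$, and we do not consider large times.
\end{remark}

Section \ref{s:exit} contains estimates of exit times. In Sections \ref{s:up} and \ref{s:low} we prove the upper and lower bounds for general $\chi$ and deduce Theorems \ref{t:series}, \ref{t:exp} and \ref{t:fact}(1). Section \ref{s:super} removes the shift when $1<\beta<\infty$. In Section \ref{s:layer} we apply Jensen's inequality to the bridge of $Y$. This turns estimates up to a time change into estimates up to a constant factor, and gives Theorems \ref{t:sharp}(2) and \ref{t:mid}(1). Theorem \ref{t:mid} is completed in Section \ref{s:mid}, and Theorem \ref{t:fact}(2) is proved in Section \ref{s:fail}.

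The letter $c$ denotes a large constant which may change at each occurrence. Constants may depend on $d,\phi,\chi,L_0,T$, on the geometric constants of $D$, and on the fixed parameters of a statement. Numbered constants are fixed within a proof.

\section{Estimates on exit times for $Y$}\label{s:exit}

In Sections \ref{s:exit}--\ref{s:low} the function $\chi$ is arbitrary. We use the L\'evy system of $Y$ \cite[Appendix A]{CK}, according to which jumps from $z$ into $dv$ occur at rate $J(z,v)dv$. For $t\le T$, $r>0$ and fixed $a>0$ we have
\begin{gather}
p(t,x,y)\lesssim t\nu(r_t+|x-y|)\asymp r_t^{-d}\wedge t\nu(|x-y|),\label{free}\\
\p_x(\tau_{B(x,r)}\le t)\lesssim t/\phi(r),\qquad\p_x(\tau_{B(x,ar_t)}>t)\gtrsim1.\label{ball}
\end{gather}
For the process $X$ with $\chi\equiv1$, \eqref{free} is contained in \cite[Theorem 1.2]{CK}, and the second bound in \eqref{ball} is \cite[Lemma 6.1]{GKK}. By Meyer's construction, $X$ arises from $Y$ by adding jumps longer than $1$ at a bounded rate. Hence $p\le e^{ct}p^X$ \cite[Lemma 3.6]{BBCK}, and $X$ and $Y$ have comparable survival probabilities in sets of diameter at most $1$. This transfers both bounds to $Y$. The first bound in \eqref{ball} follows from \eqref{free} by the strong Markov property.

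For $z\in\overline D$ and $\rho\le1$ let $D(z,\rho):=\{v\in B(z,\rho):\delta_D(v)>\kappa_1\rho/2\}$. This set contains a ball of radius $\kappa_1\rho/2$. If $\rho\asymp r_t$, then $\Psi(t,\cdot)\gtrsim1$ on it by \eqref{ball}. Estimates related to the next lemma appear in \cite{BGR10,CS}.

\begin{lem}\label{l:exit}
Let $a>0$. There is $\theta\in(0,1)$ such that for $s\le t\le T$, $r>0$ and $x\in D$,
\begin{description}
\item{\rm(1)} $\E_x[t\wedge\tau_D]\lesssim t\Psi(t,x)$ and $\Psi(s,x)\lesssim(t/s)^\theta\Psi(t,x)$;
\item{\rm(2)} $\p_x(\tau_{B(x,r)}\le t,\ \tau_{B(x,r)}<\tau_D)\lesssim\Psi(t,x)\,t/\phi(r)$;
\item{\rm(3)} $\p_x(\tau_{D\cap B(x,ar_t)}>t)\gtrsim\Psi(t,x)$.
\end{description}
\end{lem}

\begin{proof}
We may assume $ar_T\le1$. Put $\rho=ar_t/3$. Call a jump from $z\in\overline D$ to $v$ good if $v\in D(z,\rho)$ and $|v-z|>\kappa_1\rho/4$. The rate of good jumps is comparable to $1/t$. Let $x\in U\subset D$ with $U$ open, and let $\zeta$ be the time of the first good jump. The expected number of good jumps in $(0,t\wedge\tau_U]$ is at least $\E_x[t\wedge\tau_U]/(ct)$. By the strong Markov property it is at most $c\,\p_x(\zeta\le t\wedge\tau_U)$. By \eqref{ball}, after time $\zeta$ the process stays in $B(Y_\zeta,\kappa_1\rho/2)$ for time $t$ with probability at least $1/c$. Therefore
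\begin{equation}\label{good}
\E_x[t\wedge\tau_U]\lesssim t\,\p_x(\tau_{U'}>t),\qquad U':=\{v\in D:\dist(v,U)<2\rho\}.
\end{equation}

(1) Take $U=D$. The function $G(t)=\E_x[t\wedge\tau_D]$ satisfies $G(t)\le c_1t\Psi(t,x)=c_1tG'(t)$ a.e., where $c_1>1$. So $s\Psi(s,x)\le G(s)\le(s/t)^{1/c_1}G(t)$, and we take $\theta=1-1/c_1$.

(2) Let $t_k=2^{-k}t$ and $\rho_k=r/(2(k+1)^2)$, so that $\sum_{k\ge0}\rho_k<r$. On the event in question there is $k$ such that $\tau_D>t_{k+1}$ and $Y$ leaves $B(Y_{t_{k+1}},\rho_k)$ during $[t_{k+1},t_k]$. By \eqref{ball}, (1) and {\bf(WS)}, its probability is at most
\[
c\sum_k\Psi(t_{k+1},x)\frac{t_{k+1}}{\phi(\rho_k)}\lesssim\frac{t\Psi(t,x)}{\phi(r)}\sum_k2^{-(1-\theta)k}(k+1)^4 .
\]

(3) Take $U=D\cap B(x,\rho)$. By (2), $\p_x(\tau_U>bt)\ge\Psi(bt,x)/2\ge\Psi(t,x)/2$ for a small constant $b$. Hence $\E_x[t\wedge\tau_U]\gtrsim t\Psi(t,x)$, and \eqref{good} applies.
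\end{proof}

\begin{remark}\label{r:psi}
By Lemma \ref{l:exit}(3) with $ar_T\le1/2$, the survival probabilities of $X$ and $Y$ in $D$ are comparable for $t\le T$. So any estimate of $\Psi$ known for $\chi\equiv1$ may be inserted in our theorems.
\end{remark}

\section{Upper bound estimates}\label{s:up}

In this section we first obtain one boundary factor and then use symmetry. We often omit the space variables of a kernel. Directly from the series,
\begin{equation}\label{alg}
bH_D[f](t)\le H_D[bf](t)=H_D[f](bt)\quad(b\ge1),\qquad H_D[f](s)H_D[f](t)\le H_D[f](s+t).
\end{equation}

\begin{lem}\label{l:up}
If $t\le T$, $0<\eps\le1/4$ and $|x-y|>2\eps$, then $p_D(t,x,y)\le\Psi(t,x)H_D[j^+_\eps](ct,x,y)$, with $c$ independent of $\eps$.
\end{lem}

\begin{proof}
Put $\rho=\eps/5$ and $A=(j_\eps^+)_D$. For $z,z',w\in D$ with $|z-z'|<\rho$,
\begin{equation}\label{A}
A(z',w)\asymp\frac1{\rho^d\phi(\rho)}\ \text{ if }|z-w|\le9\rho,\qquad A(z',w)\ge j(|z-w|-3\rho)\ \text{ otherwise}.
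\end{equation}
Let $S=\inf\{u:|Y_u-Y_0|\ge\rho\}$, and let $0=S_0<S_1=S<S_2<\cdots$ be its iterates, which tend to infinity. For $\lambda\ge1/t$ define
\[
M_\lambda(z,dv)=\E_z\big[e^{-\lambda S};\,S\le t,\ S<\tau_D,\ Y_S\in dv\big].
\]
Lemma \ref{l:exit}(1) gives $\Psi(u,z)\lesssim(1+(\lambda u)^{-\theta})\Psi(1/\lambda,z)$ for all $u>0$. Together with Lemma \ref{l:exit}(2) this yields
\[
M_\lambda(z,D)\lesssim\frac{\Psi(1/\lambda,z)}{\lambda\phi(\rho)},\qquad\int_0^te^{-\lambda u}\Psi(u,z)\,du\lesssim\frac{\Psi(1/\lambda,z)}\lambda.
\]
We use the first bound if $|z-w|\le9\rho$, and otherwise the second bound and the L\'evy system. By \eqref{A}, in both cases $M_\lambda(z,B(w,\rho))\lesssim\rho^d\lambda^{-1}\Psi(1/\lambda,z)A(z',w)$.

For $g\ge0$ on $D$ put $g_*(z)=\inf_{D\cap B(z,\rho)}g$. Since $D$ is fat, $g_*(v)\lesssim\rho^{-d}\int_{D\cap B(v,\rho)}g$. Hence
\begin{equation}\label{M}
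M_\lambda g_*(z)\lesssim\rho^{-d}\int_DM_\lambda(z,B(w,\rho))g(w)\,dw\lesssim\lambda^{-1}\Psi(1/\lambda,z)\,(Ag)_*(z).
\end{equation}

Now let $g=A(\cdot,y)$, let $f$ be a bounded probability density supported in $D\cap B(y,\rho)$, and let $P^D_t$ be the killed semigroup. For $u\le t$ and $z\in D\setminus B(y,2\rho)$ we have
\begin{equation}\label{last}
\E_z\big[P^D_{u-S}f(Y_S);\,S\le u,\ S<\tau_D,\ Y_S\in B(y,2\rho)\big]\lesssim t\,g_*(z).
\end{equation}
Indeed, if $|z-y|\le9\rho$, the left side is at most $P^D_uf(z)\lesssim t\nu(\rho)$ by \eqref{free}. If $|z-y|>9\rho$, the L\'evy system and $\int P_s^Df\le1$ bound it by $L_0\E_z[t\wedge\tau_D]\,j(|z-y|-3\rho)$. In the second case, which includes $z=x$, \eqref{last} holds with an additional factor $\Psi(t,z)$.

If $Y_t\in B(y,\rho)$, then $Y_{S_n}\in B(y,2\rho)$ for some $n\ge1$ with $S_n\le t$. We decompose according to the first such $n$, and use $\one_{\{S_{n-1}\le t\}}\le e^ne^{-\lambda S_{n-1}}$ with $\lambda=n/t$. By \eqref{last} and \eqref{M},
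\begin{align*}
P_t^Df(x)&\lesssim t\Psi(t,x)A(x,y)+\sum_{n\ge2}e^n\,t\,M_{n/t}^{n-1}g_*(x)\\
&\lesssim\sum_{n\ge1}e^n\,t\,(ct/n)^{n-1}\Psi(t/n,x)A^n(x,y).
\end{align*}
Here $\Psi(t/n,x)\lesssim n\Psi(t,x)$ and $n^{-n}\le1/n!$. Letting $f$ concentrate at $y$ finishes the proof.
\end{proof}

\begin{prop}\label{p:up}
Let $t\le T$ and $0<\eps\le1/4$. If $\eps\le r_t$ or $|x-y|>2\eps$, then
$p_D(t,x,y)\le\Psi_t(x,y)H_D[j_\eps^+](ct,x,y)$, with $c$ independent of $\eps$.
\end{prop}

\begin{proof}
Let $\eps\le r_t$. By \eqref{free}, $p_D(t/2,x,z)\lesssim\Psi(t/4,x)r_t^{-d}\lesssim\Psi(t,x)t\nu(\eps)$. So the bound of Lemma \ref{l:up} holds for $p_D(t/2,x,z)$ also when $|x-z|\le2\eps$. We conclude by symmetry, the semigroup property and \eqref{alg}.

Let $|x-y|>2\eps$, and put $\eps'=\eps/3$. Note that $j^+_{\eps'}(r')\lesssim j^+_\eps(r)$ if $r'\ge r-2\eps'$. Consider $\int p_D(t/2,x,z)p_D(t/2,z,y)dz$. Where $z$ is at distance more than $2\eps'$ from both $x$ and $y$, we apply Lemma \ref{l:up} with $\eps'$ to both factors. Where $|z-x|\le2\eps'$, we apply it to the second factor, which is then at most $\Psi(t,y)H_D[j_\eps^+](ct,x,y)$, while the first factor integrates to at most $\Psi(t/2,x)$. The region $|z-y|\le2\eps'$ is symmetric.
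\end{proof}

\section{Lower bound estimates}\label{s:low}

We recall from \cite[Lemma 7.1]{GKK} that for disjoint open sets $U_1,U_2\subset D$, $x\in U_1$ and $y\in U_2$,
\begin{equation}\label{jump}
p_D(t,x,y)\ge t\,\p_x(\tau_{U_1}>t)\,\p_y(\tau_{U_2}>t)\inf_{U_1\times U_2}J .
\end{equation}

\begin{prop}\label{p:low}
Let $0<ar_T\le1/4$. For $s\le T$, $n\ge1$ and $x,y\in D$,
\[p_D(ns,x,y)\ge\Psi_s(x,y)\,(s/c)^n\,(j^-_{ar_s})_D^n(x,y).\]
\end{prop}

\begin{proof}
Let $n=1$ and $\rho=ar_s/2$. If $|x-y|\ge2\rho$, apply \eqref{jump} to $D\cap B(x,\rho)$ and $D\cap B(y,\rho)$, and use Lemma \ref{l:exit}(3). If $|x-y|<2\rho$, the points $z\in D(x,\rho)$ at distance more than $\kappa_1\rho/8$ from $x$ and $y$ form a set of measure at least $\rho^d/c$. The first case, with $\kappa_1a/16$ in place of $a$, applies to $p_D(s/2,x,z)$ and $p_D(s/2,z,y)$. Hence
\[p_D(s,x,y)\gtrsim\Psi_s(x,y)s^2\nu(4\rho)^2\rho^d\gtrsim\Psi_s(x,y)\,s\,j(|x-y|+2\rho).\]

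For general $n$ put $\rho=ar_s/3$. The case $n=1$ with $a/3$ gives
\[
p_D(ns,x,y)\ge\Psi_s(x,y)(s/c)^n\int_{D^{n-1}}\prod_{i=1}^nj(|z_i-z_{i-1}|+\rho)\prod_{i=1}^{n-1}\Psi(s,z_i)^2dz_i .
\]
For $0<i<n$ insert $1\gtrsim\rho^{-d}\int_D\one_{\{|w_i-z_i|<\rho\}}dw_i$, and put $w_0=x$, $w_n=y$. Then $j(|z_i-z_{i-1}|+\rho)\ge j(|w_i-w_{i-1}|+3\rho)$. Integrating each $z_i$ over $D(w_i,\rho)$ proves the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:series}]
The upper bound is Proposition \ref{p:up}. For the lower bound take $s=t/n$ in Proposition \ref{p:low}, multiply by $2^{-n}$ and sum, using $n^n\le e^nn!$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:exp}]
(1) Apply Proposition \ref{p:up} with $\eps=1/4$. We have $j_\eps^+(r)\lesssim\hn(r)e^{-(1-\eta)\gamma r^\beta}$ and $t^n/n!\le c^n(e+n/t)^{-n}$, and $\hn$ is bounded and integrable on $\Rd$. So the $n$th term of the series is at most $c^n(e+n/T)^{-\eta n}e^{-(1-\eta)I}$, and we can sum.

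Conversely, given a chain $(z_i)$ with $n$ steps, restrict the integration in the $n$th term of the lower bound of Theorem \ref{t:series} to the sets $D\cap B(z_i,1)$. Then use $j(r+3)\gtrsim e^{-(1+\eta)\gamma r^\beta}$ and $(t/(cn))^n\gtrsim(e+n/t)^{-(1+\eta)n}$.

(2) Apply Proposition \ref{p:up} with $\eps=\eta$. The terms with $n<n_+$ vanish, and the others are at most $(ct)^n/n!$. For the lower bound take $ar_T\le\eta/4$ and integrate over the sets $D\cap B(z_i,\eta/4)$ along a chain realizing $n_-$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:fact}(1)]
For a radial non-increasing $f\ge0$, integration over a suitable ball of radius $1/4$ gives
\begin{equation}\label{shift}
(\one_{B(0,3/4)}*f)(r)\gtrsim f\big((r-\tfrac14)\vee\tfrac14\big).
\end{equation}

Assume (a). By \eqref{shift}, $\hj(r)\lesssim\hj(r+1/4)$. With {\bf(WS)} it follows that $j_\eps^+\asymp j_\eps^-=:k$ for $\eps=ar_t$, and $tk(r)\asymp r_t^{-d}\wedge tj(r)$. Also $\|k\|_{L^1(\Rd)}\lesssim1/t$. For $r\le2$ we have $k*k(r)\le2\|k\|_1k(r/2)$, and for $r>2$ we have $k*k(r)\le\hj*\hj(r)+2\|k\|_1j(r-1)$. Thus $t\,k*k\lesssim k$, and both series in Theorem \ref{t:series} are comparable to $tk(|x-y|)$. This is (c). Since $\Rd$ is fat, (c) implies (b).

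Suppose that (a) fails. Choose $R_m\ge1$ with $\hj*\hj(R_m)>mj(R_m)$. Let $D$ be the union of unit balls centered at points $x_m,y_m$ with $|x_m-y_m|=R_m+2$, placed so that the $m$th pair is at distance at least $R_m$ from all other pairs. Then $D$ is $C^{1,1}$ and $\Psi_T(x_m,y_m)\gtrsim1$. The L\'evy system, applied at the exit time from $B(x_m,1)$, gives $p_D(T,x_m,y_m)\le L_0Tj(R_m)$.

On the other hand, $k=j^-_{1/4}$ satisfies $k\gtrsim\one_{B(0,3/4)}$. By \eqref{shift}, $k*k\gtrsim\hj$, and then $k^{*12}(R_m+2)\gtrsim\hj*\hj(R_m)$. Theorem \ref{t:series} for $\Rd$ yields $p(T,x_m,y_m)\gtrsim\hj*\hj(R_m)$. So (b) fails.
\end{proof}

Since $j\le\nu$ and $\hn*\hn\lesssim\hn$, the first part of this proof also shows that, for finite $\chi$ and fixed $b$,
\begin{equation}\label{near}
p_D(t,x,y)\asymp\Psi_t(x,y)\,t\nu(r_t+|x-y|)\qquad\text{for }t\le T,\ |x-y|\le b.
\end{equation}

\section{Estimates for superexponential damping}\label{s:super}

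In Sections \ref{s:super}--\ref{s:mid} we assume {\bf(E$_\beta$)} with $1<\beta<\infty$. We write $R=|x-y|$. Unless otherwise indicated, $\ell,N,\xi$ are evaluated at $(t,R)$. These three functions increase in $R$, and they change by bounded factors when $t$ and $R$ do. For $t\le T$, $R\ge1$ and fixed $b$,
\begin{equation}\label{elem}
e^{\ell^\beta/2}\lesssim N/t\le2e^{\ell^\beta},\qquad\sqrt t\,e^{b\xi}\lesssim N,\qquad\ell(s,R)\asymp\ell\ \text{ for }t/N\le s\le t.
\end{equation}
The first relation follows from $R/\ell\le N\le2R$, and its upper bound holds for all $t>0$. The second follows from $\ell e^{b\xi}\lesssim(R/t)^{1/4}$, and the third from $R/s\le2T(R/t)^2$. We also note that $r_t\lesssim\sqrt t$.

For $L\ge1$ we compare $\hj$ with
\[
\hj_L:=\hj\,\one_{[0,L]}\qquad\text{and}\qquad w_L(r):=\hn(r)\exp\big(-\gamma r(r\wedge L)^{\beta-1}\big).
\]
Uniformly in $L$ we have $\hj\lesssim w_L$, $w_L\asymp\hj$ on $[0,L]$, and
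\begin{equation}\label{lip}
w_L(r')\le c\exp\big(cL^{\beta-1}|r-r'|\big)\,w_L(r).
\end{equation}

\begin{lem}\label{l:w}
For $t\le T$, $R\ge1$ and $L\ge1$, with $c$ independent of $L$,
\[p_D(t,x,y)\le\Psi_t(x,y)\exp\big(te^{cL^{\beta-1}}\big)H_D[w_L](ct,x,y).\]
\end{lem}

\begin{proof}
Apply Proposition \ref{p:up} with $\eps=L^{1-\beta}/4$. By \eqref{lip}, $(j_\eps^+)_D\le W+B$, where $W=c\,(w_L)_D$ and $B=(j_\eps^+\one_{[0,2]})_D$. Since $j^+_\eps\le\nu(\eps)\lesssim\eps^{-d-2}$, \eqref{lip} also gives $BW\le\mu W$ and $WB\le\mu W$ with $\mu=\exp(cL^{\beta-1})$.

Expand $(W+B)^n$. A word with $i\ge1$ letters $W$ is at most $\mu^{n-i}W^i$. A chain from $x$ to $y$ with $n$ steps has a step of length at least $1/n$, on which $B\lesssim n^{d+2}W$. So $B^n(x,y)\lesssim n^{d+3}\mu^{n-1}W(x,y)$. Altogether
\[
(W+B)^n(x,y)\lesssim\sum_{i=1}^n\binom ni(2\mu)^{n-i}W^i(x,y).
\]
Multiply by $(ct)^n/n!$ and sum over $n$.
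\end{proof}

Assume {\bf(P)} for the rest of this section. We use chaining, as in \cite{CKK11,GKK}. Let $\rho\ge1$, $u,v\in D$ and $k\ge1\vee(|u-v|/\rho)$. Grouping the steps given by {\bf(P)} produces a chain from $u$ to $v$ with $k$ steps of length at most $3\lambda_1\rho$. Integrating over unit balls around its points, we find $c_0$, independent of $\rho$, $L$ and $T$, such that
\begin{equation}\label{chain}
(\hj_L)_D^k(u,v)\ge e^{-c_0k\rho^\beta}\qquad\text{if }L\ge(3\lambda_1+2)\rho.
\end{equation}

\begin{lem}\label{l:trunc}
There are constants $K$ and $c$, independent of $T$, such that for all $t>0$, $R\ge1$ and $L=K\ell$,
\[H_D[\hj_L](t,x,y)\ge e^{-cN\ell^\beta},\qquad H_D[w_L](t,x,y)\le H_D[\hj_L](ct,x,y).\]
\end{lem}

\begin{proof}
Let $K\ge3\lambda_1+2$ and $A=(\hj_L)_D$. By \eqref{chain} with $\rho=\ell$ and by $t/N\ge e^{-\ell^\beta}/2$, the term with index $\lfloor N\rfloor$ is at least $e^{-c_1N\ell^\beta}$. Here $c_1$ does not depend on $K$.

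Put $s=e^{-b\ell^\beta}$, where $b\ge1$ is fixed below, and choose $K$ so that also $\gamma K^{\beta-1}\ge2(b+c_0)$. If $r=|u-v|>L$ and $k=\lceil r/\ell\rceil$, then \eqref{chain} gives
\[w_L(r)\lesssim\exp(-\gamma K^{\beta-1}k\ell^\beta/2)\le s^{k-1}A^k(u,v).\]
Hence $(w_L)_D\le c_2\sum_{k\ge1}s^{k-1}A^k$, and
\[
H_D[w_L](t)\le\sum_{n\ge1}A^n\sum_{i=1}^n\binom{n-1}{i-1}\frac{(c_2t)^i}{i!}s^{n-i}\le\sum_{n\ge1}\big(2ec_2\,(s\vee t/n)\big)^nA^n,
\]
where $c_2\ge1$ is independent of $b$ and $K$. The terms with $t/n\ge s$ sum to at most $H_D[\hj_L](2ec_2t)$. In the other terms $n>t/s\ge R\ge N/2$. Since $A^n\le\hj_D^n\le c^n$, their sum is at most $e^{-c_1N\ell^\beta}$ if $b$ is large, and so at most $H_D[\hj_L](t,x,y)$.
\end{proof}

\begin{lem}\label{l:dil}
Let $b\ge1$. For $t\le T$, $R\ge1$ and $L=K\ell$, we have at the point $(x,y)$
\[e^{bN}H_D[w_L](t)\le H_D(ct),\qquad e^{bN}H_D(t)\le H_D(ct),\qquad H_D(bt)\le e^{cN}H_D(t).\]
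\end{lem}

\begin{proof}
Only terms with $n\ge1\vee(R/L)\ge N/(2K)$ contribute to $H_D[\hj_L](t,x,y)$. So multiplying $t$ by $e^{2Kb}$ multiplies this series by at least $e^{bN}$. The first claim now follows from Lemma \ref{l:trunc}, and the second from the first and $\hj\lesssim w_L$.

By \eqref{elem}, the terms of $H_D(bt)$ with $n\ge c_1N$ sum to at most $\sum_{n\ge c_1N}(cb/c_1)^ne^{-n\ell^\beta/2}$. For large $c_1$ this is at most $H_D(t)$ by Lemma \ref{l:trunc}. The other terms sum to at most $b^{c_1N}H_D(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sharp}(1)]
Let $c_1$ be the constant of Lemma \ref{l:w}, and take $L=K\ell(c_1t,R)$ there. By \eqref{elem} the exponential factor is at most $e^{cN}$, and Lemma \ref{l:dil} gives the upper bound.

For the lower bound, let $t>0$ be arbitrary and fix $a\le1$ with $ar_1\le1/4$. Suppose that $L\ge1$ satisfies
\begin{equation}\label{Lcond}
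tL/R\le1\qquad\text{and}\qquad L^{\beta-1}r_{tL/R}\le1.
\end{equation}
For $n\ge R/L$ we then have $t/n\le1$ and $j^-_{ar_{t/n}}\gtrsim\hj_L$. For $n<R/L$ we have $(\hj_L)^n_D(x,y)=0$. So Proposition \ref{p:low}, with time horizon $1$, gives $p_D(t,x,y)\ge\Psi_t(x,y)H_D[\hj_L](t/c_2,x,y)$, with $c_2$ independent of $L$.

Let $C_1$ be $c_2$ times the constant of Lemma \ref{l:trunc}, and take $L=K\ell(t/C_1,R)$. As $L$ grows only logarithmically in $R/t$, \eqref{Lcond} holds once $R/t$ is large. Thus there are $C_1,C_2$, independent of $T$, such that
\begin{equation}\label{lowall}
p_D(t,x,y)\ge\Psi_t(x,y)H_D(t/C_1,x,y)\qquad\text{for all }t>0\text{ and }R\ge1\vee C_2t.
\end{equation}
If $t\le T$ and $1\le R<C_2t$, then $t\asymp R\asymp1$, and the lower bound follows from \eqref{near}.
\end{proof}

\section{Boundary decay at large distances}\label{s:layer}

In this section, except in the last proof, we assume {\bf(P)}. We first restate the estimates of Section \ref{s:super} in terms of $p_D$ alone.

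\begin{lem}\label{l:T}
Let $b\ge1$. There are $c$ and an integer $\Lambda\ge2$ such that for $t\le T$ and $x,x',y\in D$,
\begin{gather}
e^{-cN}p_D(t,x,y)\le p_D(t',x,y)\le e^{cN}p_D(t,x,y)\qquad\text{if }t/b\le t'\le bt,\label{T1}\\
e^{bN}p_D(t,x,y)\le c\,p_D(\Lambda t,x,y),\label{T2}\\
\frac{p_D(t,x,y)}{\Psi(t,x)}\le e^{c(N+\xi|x-x'|)}\,\frac{p_D(t,x',y)}{\Psi(t,x')}\qquad\text{if }R\ge2,\ |x-x'|\le1.\label{T3}
\end{gather}
\end{lem}

\begin{proof}
Theorem \ref{t:sharp}(1), Lemmas \ref{l:dil} and \ref{l:exit}(1), and \eqref{near} give \eqref{T1}. For $R\ge1$ they also give $e^{bN}p_D(t,x,y)\le\Psi_t(x,y)H_D(c_1t,x,y)$. Take $\Lambda\ge c_1C_1$. Then \eqref{T2} follows from \eqref{lowall} if $R\ge1\vee C_2\Lambda t$. Otherwise $N$ is bounded and \eqref{T1} applies.

For \eqref{T3}, use $\hj\lesssim w_L$ and \eqref{lip} to get, for every $L\ge1$,
\[p_D(t,x,y)\le\Psi_t(x,y)\exp\big(cL^{\beta-1}|x-x'|\big)H_D[w_L](c_2t,x',y).\]
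With $L=K\ell(c_2t,|x'-y|)$, the last series is at most $e^{cN}p_D(t,x',y)/\Psi_t(x',y)$, by Lemma \ref{l:dil} and Theorem \ref{t:sharp}(1).
\end{proof}

The next proposition shows that $p_D$ doubles on the time scale $t/N$.

\begin{prop}\label{p:time}
For $0<t\le T$, $0\le h\le t$ and $x,y\in D$,
\[e^{Nh/(ct)}\lesssim\frac{p_D(t+h,x,y)}{p_D(t,x,y)}\lesssim e^{cNh/t}.\]
\end{prop}

\begin{proof}
Write $q(t)=p_D(t,x,y)$. By \eqref{T1} we may assume $N\ge2/\eta$, where $\eta\in(0,1)$ is fixed below. Let $m=\lfloor\eta N\rfloor$ and $s=t/m$. Let $\mathbf E$ be the expectation over chains from $x$ to $y$ with density $q(t)^{-1}\prod_{i=1}^mp_D(s,z_{i-1},z_i)$, and put $N_i=N(s,|z_i-z_{i-1}|)$. For any $s_1,\dots,s_m>0$, Jensen's inequality gives
\begin{equation}\label{jensen}
\log\frac{q(s_1+\dots+s_m)}{q(t)}\ge\sum_{i=1}^m\mathbf E\log\frac{p_D(s_i,z_{i-1},z_i)}{p_D(s,z_{i-1},z_i)}.
\end{equation}
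By \eqref{T2} with $b=1$, the $i$th summand is at least $\mathbf EN_i-c_1$ if $s_i=\Lambda s$. By \eqref{T1}, it is at least $-c\,\mathbf EN_i$ if $s/2\le s_i\le\Lambda s$.

By \eqref{elem}, $N_i\gtrsim(|z_i-z_{i-1}|\wedge R)/\ell$. Hence $\sum_iN_i\ge N/c_2$ for every chain, with $c_2$ independent of $\eta$. Fix $\eta=1/(c_2(1+c_1))$, so that
\begin{equation}\label{avg}
\sum_{i=1}^m(\mathbf EN_i-c_1)\ge m .
\end{equation}
Taking all $s_i=\Lambda s$ in \eqref{jensen} and using \eqref{T1} for $q(\Lambda t)/q(t)$, we also get $\sum_i\mathbf EN_i\lesssim m$. So an index $i_0$ minimizing $\mathbf EN_i$ satisfies $\mathbf EN_{i_0}\lesssim1$.

Write $h=k(\Lambda-1)s+h'$ with an integer $0\le k\le m-1$ and $0\le h'\le(\Lambda-1)s$. In \eqref{jensen} take $s_i=\Lambda s$ for the $k$ indices $i\ne i_0$ with the largest $\mathbf EN_i$, take $s_{i_0}=s+h'$, and take $s_i=s$ otherwise. By \eqref{avg}, $q(t+h)\gtrsim e^kq(t)$. This is the lower bound.

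Changing only $s_{i_0}$ shows that $q(t)\lesssim q(t-h)$ for $0\le h\le t/(2N)$. For bounded $N$ this also holds, by \eqref{T1}. We apply it, with horizon $2T$, at most $1+cNh/t$ times to pass from $t+h$ down to $t$. This gives the upper bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sharp}(2)]
We prove the upper bound for the ratio using only $R\ge2$, $|x-x'|\le1$ and $\xi|x-x'|\lesssim1$. The lower bound then follows by exchanging $x$ and $x'$. For bounded $N$ the claim is \eqref{T3}. So we may assume that $N$ is large in terms of constants $b_1,b_2\ge1$ chosen below.

Let $s=b_1t/N$, and write
\[q(t)=p_D(t,x,y)=\int_Dp_D(s,x,z)p_D(t-s,z,y)\,dz={\rm I}+{\rm II}+{\rm III}.\]
Here I is the integral over $\{|z-x|<2\}$, II is the integral over the remaining $z$ with $N(s,|z-x|)>b_2$, and III is the rest.

By \eqref{T1} and Proposition \ref{p:time}, ${\rm I}\le c\,q(t-s/2)\le ce^{-b_1/c}q(t)$, with $c$ independent of $b_1$. Fix $b_1$ so that ${\rm I}\le q(t)/3$. By \eqref{T2} and Proposition \ref{p:time}, ${\rm II}\le ce^{-b_2}q(t+(\Lambda-1)s)\le ce^{cb_1-b_2}q(t)$. Fix $b_2$ so that ${\rm II}\le q(t)/3$.

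By \eqref{elem}, $N(s,R)\asymp N$, so $N(s,R)>b_2$. Hence in III we have $|z-x|\le R$, and therefore $\xi(s,|z-x|)\lesssim\xi$. Applying \eqref{T3} to $p_D(s,x,z)$ gives
\[q(t)\le3\,{\rm III}\lesssim\frac{\Psi(s,x)}{\Psi(s,x')}\,p_D(t,x',y).\]
Finally, $\Psi(s,\cdot)\asymp\Psi(t/N,\cdot)$ by Lemma \ref{l:exit}(1).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:mid}(1)]
Here $D$ need not satisfy {\bf(P)}, but $\Rd$ does. For $R\ge1$, Lemma \ref{l:w}, the bound $H_D[w_L]\le H_{\Rd}[w_L]$ and Lemma \ref{l:dil} for $\Rd$ give $p_D(t,x,y)\le\Psi_t(x,y)H_{\Rd}(ct,x,y)$. Using \eqref{lowall} for $\Rd$ when $R$ is large, and \eqref{near} otherwise, we get $p_D(t,x,y)\lesssim\Psi_t(x,y)p(c_1t,x,y)$.

Now let $s=t/(3c_1N)$. Apply this bound to the outer factors of $p_D(t)=p_D(s)p_D(t-2s)p_D(s)$. By Proposition \ref{p:time} for $\Rd$,
\[p_D(t,x,y)\lesssim\Psi_s(x,y)\,p(t+2(c_1-1)s,x,y)\lesssim\Psi_{t/N}(x,y)\,p(t,x,y).\qedhere\]
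\end{proof}

\section{Comparison with the free heat kernel}\label{s:mid}

In this section we evaluate $\hj^n_D$ and complete the proof of Theorem \ref{t:mid}. For $v,h\in\Rd$ with $v\neq0$, Taylor's formula gives
\[\Delta_v(h):=|v+h|^\beta-|v|^\beta-\beta|v|^{\beta-2}v\cdot h\asymp|h|^2(|v|+|h|)^{\beta-2}.\]
Put $g_v(h):=\hn(|v+h|)e^{-\gamma\Delta_v(h)}$. For fixed $b$,
\begin{equation}\label{g}
g_v(h)\lesssim\hn(|v|)e^{-|h|/(c\sigma(|v|))}\ \text{ for all }h,\qquad g_v(h)\gtrsim\hn(|v|)\ \text{ if }|h|\le b\sigma(|v|).
\end{equation}
This is clear for bounded $v$. For large $v$ we have $b\sigma(|v|)\le|v|/2$. If $|h|\le|v|/2$, then $\Delta_v(h)\asymp|h|^2/\sigma(|v|)^2$. If $|h|>|v|/2$, then $\Delta_v(h)\asymp|h|^\beta\gtrsim|v|^\beta+|h|/\sigma(|v|)$. Both bounds in \eqref{g} follow.

If $v=(y-x)/n$, the vectors $z_i-z_{i-1}-v$ sum to zero along every chain from $x$ to $y$. Therefore $\hj_D^n(x,y)$ lies between $c^{-n}$ and $c^n$ times
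\begin{equation}\label{tilt}
e^{-\gamma n|v|^\beta}\int_{D^{n-1}}\prod_{i=1}^ng_v(z_i-z_{i-1}-v)\,dz_1\cdots dz_{n-1}.
\end{equation}
In particular, $\hj^n_D(x,y)\le c^nF_n(R)$ for every $D$.

The first step of the next proof is the halving argument from the theory of approximately midconvex functions; see \cite{NN}.

\begin{lem}\label{l:mid}
If $D$ satisfies {\bf(M)}, then it satisfies {\bf(P)}, and $\hj_D^n(x,y)\ge c^{-n}F_n(R)$ for all $n\ge1$ and $x,y\in D$ with $R\ge1$.
\end{lem}

\begin{proof}
Let $z,z+mu\in D$ with $u\ne0$ and an integer $m\ge2$. We claim that
\begin{equation}\label{seg}
\delta:=\max_{0\le i\le m}\dist(z+iu,D)\le3\lambda_2\sqrt m\,\sigma(|u|).
\end{equation}
By symmetry we may suppose that the maximum is attained at an index $1\le i\le m/2$. Then $\delta\le i|u|$. Choose $w\in\overline D$ with $|w-z-2iu|\le\delta$, so that $|u|\le|w-z|\le2m|u|$. The midpoint of $z$ and $w$ is within $\delta/2$ of $z+iu$. By {\bf(M)} it is within $\lambda_2\sigma(|w-z|)\le\lambda_2\sqrt{2m}\,\sigma(|u|)$ of $D$. This proves \eqref{seg}.

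Let $v=(y-x)/n$, and assume first that $|v|\ge c_1$, a large constant. We construct a chain by bisection, starting from $z_0=x$ and $z_n=y$. Suppose that $z_i$ and $z_{i+m}$, $m\ge2$, are consecutive points already chosen, and let $u=(z_{i+m}-z_i)/m$ be the mean step. By \eqref{seg}, choose $z_{i+\lfloor m/2\rfloor}\in D$ within $4\lambda_2\sqrt m\,\sigma(|u|)$ of $z_i+\lfloor m/2\rfloor u$. The mean steps of the two halves differ from $u$ by at most $12\lambda_2m^{-1/2}\sigma(|u|)$.

Along each branch of the construction $m$ decreases geometrically. So, as long as $|u-v|\le|v|/2$, the accumulated deviation is at most $c_2\sigma(|v|)$. This is less than $|v|/2$ if $c_1$ is large. By induction we obtain a chain with $|z_i-z_{i-1}-v|\le c_2\sigma(|v|)$ for all $i$.

By {\bf(M)}, applied to $z_{i-1}$ and $z_{i+1}$, we have $|D\cap B(z_i,c\sigma(|v|))|\gtrsim\sigma(|v|)^d$. Restricting \eqref{tilt} to these sets and using \eqref{g} gives the lower bound. For $R\ge c_1$, the choice $n=\lfloor R/c_1\rfloor$ gives a chain with bounded steps, so {\bf(P)} holds. Finally, if $|v|<c_1$, the lower bound follows from \eqref{chain} with $\rho=c_1$.
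\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:mid}(2)]
Under {\bf(M)}, both $\hj^n_D(x,y)$ and $\hj^n_{\Rd}(x,y)$ lie between $c^{-n}F_n(R)$ and $c^nF_n(R)$. Theorem \ref{t:sharp}(1) for $D$ and $\Rd$, together with \eqref{near}, gives the explicit estimate. It also gives $p_D(t,x,y)\gtrsim\Psi_t(x,y)p(t/c,x,y)$ for every sufficiently large $c$.

Conversely, assume this lower bound. Since $D$ is fat, it suffices to verify {\bf(M)} for large $R$. We choose $t$ so that chains with two steps dominate. Fix $a\in(2^{1-\beta}-3^{1-\beta},\,1-2^{1-\beta})$. By convexity, $f(n)=an+n^{1-\beta}$ satisfies $f(n)\ge f(2)+\eta$ for some $\eta>0$ and all positive integers $n\ne2$. Let $t=\exp(-a\gamma R^\beta)$, and apply Lemma \ref{l:w} with $L=R$. Its exponential factor is bounded.

Every chain satisfies $\sum_i(|z_i-z_{i-1}|\wedge R)^\beta\ge n^{1-\beta}R^\beta$. So the $n$th term of the series is at most $c^ne^{-f(n)\gamma R^\beta}/n!$. In the term $n=2$, chains with a step longer than $R$ contribute at most $ce^{-f(1)\gamma R^\beta}$. Hence
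\[p_D(t,x,y)/\Psi_t(x,y)\lesssim t^2\hj_D^2(x,y)+e^{-(f(2)+\eta)\gamma R^\beta}.\]
On the other hand, $p(t/c,x,y)\gtrsim t^2F_2(R)\gtrsim R^{-c}e^{-f(2)\gamma R^\beta}$. Therefore $\hj^2_D(x,y)\gtrsim F_2(R)$ for large $R$. By \eqref{tilt} and \eqref{g} this implies
\[\int_D\exp\Big(-\frac{|z-(x+y)/2|}{c\,\sigma(R)}\Big)dz\gtrsim\sigma(R)^d.\]
For large $\lambda_2$, the region $|z-(x+y)/2|\ge\lambda_2\sigma(R)$ contributes at most half of this lower bound, and {\bf(M)} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:mid}(3)]
If $\beta>2$, then {\bf(M)} fails. Since $\Psi_{t/N}\ge\Psi_t$, the estimate fails by part (2).

Let $\beta\le2$. By part (1), only the lower bound is needed. Now {\bf(M)} holds, so there is an integer $\Lambda_1$ with
\begin{equation}\label{repl}
\Psi_s(u,v)\,p(s,u,v)\lesssim p_D(\Lambda_1s,u,v)\qquad\text{for }s\le1/\Lambda_1,\ u,v\in D.
\end{equation}
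For bounded $N$ the claim follows from part (2) and \eqref{T1}. So we may assume that $N$ is large in terms of all the constants chosen below. Then $\ell$ is large, and $\xi r_{t/N}$ is small by \eqref{elem}. By Theorem \ref{t:sharp}(2) for $D$ and $\Rd$, we may move $x$ into $D(x,r_{t/N})$, and similarly for $y$. Thus we may assume $\Psi_{t/N}(x,y)\gtrsim1$.

Let $m=\lfloor N\rfloor$ and $s=t/m$. Let $\mathbf P$ be the law of the bridge of $Y$ from $x$ to $y$ in time $t$ (see \cite{FPY}), and let $Z_i$ be its position at time $is$. Choose $\rho_0$ with $D^c\subset B(0,\rho_0)$. Put
\[O=\overline B(0,\rho_0+1),\qquad O'=B(0,\rho_0+2),\qquad G=B(0,b\ell),\]
where $b\ge2(\rho_0+2)$. Let $i_-$ and $i_+$ be the first and the last index with $Z_i\in G$, if there is one.

\emph{Step 1: $i_+-i_-$ has an exponential tail.} Since $2b\ell/s\ge R/t$, we have $N(s,2b\ell)\le1+2b$. Hence $N(s',2b\ell)\le(1+2b)(1+\log k)$ for $s\le s'\le ks$. Repeated use of \eqref{T1} gives, for $1\le k\le m$ and $u,v\in G$,
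\[p(ks,u,v)\le e^{cb(1+\log k)^2}p(s,u,v).\]
We use this to replace the steps between $i_-$ and $i_+$ by a single step. The shortened chain still determines $i_-$, so
\[\mathbf P(i_+-i_-=k)\le e^{cb(1+\log k)^2}\,\frac{p(t-(k-1)s,x,y)}{p(t,x,y)}\le c(b)\,e^{-k/c}.\]
For the last inequality apply Proposition \ref{p:time} on dyadic time intervals, noting that $N(t',R)\asymp N$ is large for $s\le t'\le t$. Taking $b=2(\rho_0+2)$, we see that the expected number of indices with $Z_i\in O'$ is bounded. The same argument applies to the bridge with $m'$ steps of length $s$, if $m\le m'\le2m$.

\emph{Step 2: visits to $O$ occur between visits to $G$.} For $1\le i\le m-2$ let $A_i$ be the event that the bridge visits $O$ during $[is,(i+1)s]$ while $Z_{i-1}\notin G$ or $Z_{i+2}\notin G$. Let $s\le s'\le3s$ and $|z-z'|\le r_s$. By \eqref{near}, \eqref{elem} and Lemma \ref{l:T}, there is an integer $\Lambda$ such that, for all $v$,
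\begin{equation}\label{harn}
p(s',z,v)\le e^{cN(s,|z'-v|)}p(s,z',v)\lesssim e^{-N(s,|z'-v|)}p(\Lambda s,z',v).
\end{equation}
Also $\int_{B(z,r_s)}p(s',z,z')dz'\gtrsim1$. Apply these facts at the first time $\tau\ge s$ with $Y_\tau\in O$, taking $z=Y_\tau$ and $s'=3s-\tau$. The part of $p(3s,u,v)$ due to paths with $\tau\le2s$ is then at most
\[c\int_{O'}p(3s,u,z')\,e^{-N(s,|z'-v|)}\,p(\Lambda s,z',v)\,dz'.\]
We apply \eqref{harn} to the first factor too. If $u\notin G$ or $v\notin G$, that point is at distance at least $b\ell/2$ from $O'$. Moreover $N(s,b\ell/2)\ge b/c$ by \eqref{elem}, because $b\ell/2\le R$. In this case the integral is at most $ce^{-b/c}\int_{O'}p(\Lambda s,u,z')p(\Lambda s,z',v)dz'$. Summing over $i$, and using Step 1 with $m'=m-3+2\Lambda$ and Proposition \ref{p:time}, we get
\[\sum_i\mathbf P(A_i)\le ce^{-b/c}\,\frac{p(m's,x,y)}{p(t,x,y)}\le ce^{-b/c},\]
with $c$ independent of $b$. Fix $b$ so that this is at most $1/3$. Then fix $k_0$ with $\mathbf P(i_+-i_->k_0)\le1/3$.

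\emph{Step 3: rerouting.} With probability at least $1/3$, either the bridge avoids $O$ during $[s,t-s]$, or $i_+-i_-\le k_0$ and all its visits to $O$ during $[s,t-s]$ occur in $(i_-s,i_+s)$. In the first case call $[0,s]$ and $[t-s,t]$ exceptional intervals. In the second case add $[i_-s,i_+s]$, and omit either of the other two if it is contained in this one.

Outside the exceptional intervals the bridge stays in $D$. At their endpoints its position is $x$, $y$ or a point outside $O$, and $\Psi(k_0s,\cdot)\gtrsim1$ at all these points. So, by \eqref{repl}, on each exceptional interval we may replace $p$ by $p_D$ with $\Lambda_1$ times the duration, losing a constant factor.

Fix the case, the value of $i_+-i_-$, and whether $i_-=0$ and whether $i_+=m$. This leaves boundedly many classes. Within a class, the new paths obtained for different values of $i_-\ge1$ form disjoint families, because $i_-$ is determined by the first index $i\ge\Lambda_1$ for which the new path is in $G$ at time $is$. Consequently $p(t,x,y)\lesssim\sum_{k=0}^{k_1}p_D(t+ks,x,y)$ for a constant $k_1$. By Proposition \ref{p:time}, the sum is at most $c\,p_D(t,x,y)$.
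\end{proof}

\section{Failure of the factorization}\label{s:fail}

\begin{proof}[\bf Proof of Theorem \ref{t:fact}(2)]
If $\beta\le1$, then $\chi(r+r')\lesssim\chi(r)\chi(r')$. Together with $\hn*\hn\lesssim\hn$ this gives (a).

Let $\beta>1$, let $D$ be unbounded and not dense, and suppose that \eqref{fact} holds. There is a ball in $D^c$ which touches $\partial D$ at a point $z_0$. For small $t$ and an integer $M\ge2$ choose $x\in D(z_0,r_{t/M})$ and $x'\in D(z_0,r_t)$. For some $\eta>0$, and with constants independent of $M$,
\begin{equation}\label{two}
\Psi(t/M,x)\asymp\Psi(t,x')\asymp1,\qquad\Psi(t,x)\lesssim M^{-\eta}.
\end{equation}
To prove the last bound, let $t/M\le u\le t$. From any point of $B(x,r_u)$ the process jumps into $D^c\cap B(z_0,r_u)$ at rate at least $1/(cu)$. So $\Psi(u/2,x)-\Psi(u,x)\gtrsim\Psi(u,x)$ by Lemma \ref{l:exit}(3), and we iterate.

\emph{The case $\beta<\infty$.} By Theorem \ref{t:mid}(2), $D$ satisfies {\bf(P)}. Fix $M$, let $y\in D$ tend to infinity, and define $t$ by $N(t,|y-z_0|)=M$. Then $\ell(t,|y-z_0|)=|y-z_0|/(M-1)$, so $t\to0$ and $\xi r_t\to0$. By Theorem \ref{t:sharp}(2) and \eqref{two}, for distant $y$ we have $p_D(t,x,y)\asymp p_D(t,x',y)$ and $p(t,x,y)\asymp p(t,x',y)$, with constants independent of $M$. Now \eqref{fact} gives $\Psi(t,x)\asymp\Psi(t,x')$. For large $M$ this contradicts \eqref{two}.

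\emph{The case $\beta=\infty$.} For arbitrarily large $M$ there is a ball $U$ with $\overline U\subset D$ and $M-1<\dist(z_0,U)<M$. Fix such $M$ and $U$, and let $V$ be $D$ or $\Rd$. We claim that there is a number $I_V\ge0$, with $I_{\Rd}>0$, such that as $t\to0$, uniformly in $z\in V\cap B(z_0,r_t)$,
\begin{equation}\label{asy}
\frac{I_V}{2L_0}\,\p_z(\tau_V>t/M)-o(1)\le\frac{M!}{t^M}P^V_t\one_U(z)\le L_0I_V+o(1).
\end{equation}

Choose $\rho$ with $M-1+(2M+2)\rho<\dist(z_0,U)$, and call a jump large if it is longer than $\rho$. Let $S_n$ be the stopping times from the proof of Lemma \ref{l:up}, for this $\rho$. If $S_{M+1}>t$ and there are fewer than $M$ large jumps up to time $t$, then $|Y_t-z|\le M-1+(2M+1)\rho$, so $Y_t\notin U$ for small $t$. By \eqref{ball}, $\p_z(S_{M+1}\le t)=O(t^{M+1})$. The probability of more than $M$ large jumps is also $O(t^{M+1})$. So only paths with exactly $M$ large jumps matter.

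Let $Q_s$ be the semigroup of $Y$ killed at $\tau_V$ or at its first large jump, whichever comes first. Let $B$ be the operator on $V$ with kernel $J(u,v)\one_{\{|u-v|>\rho\}}$. By the L\'evy system, these paths contribute
\[\int_{s_0+\dots+s_M=t}Q_{s_0}BQ_{s_1}\cdots BQ_{s_M}\one_U(z)\,ds_0\cdots ds_{M-1}.\]
The operators $Q_s$ are contractions of $L^2(V)$ which converge strongly to the identity as $s\to0$, and $B$ is bounded from $L^2$ to $L^2\cap L^\infty$. With $f=B^{M-1}\one_U$, the contribution therefore equals
\[\frac{t^M}{M!}\Big(\int_0^t\frac Mt\Big(1-\frac st\Big)^{M-1}Q_sBf(z)\,ds+o(1)\Big).\]
On $V$ we have $L_0^{-1}g\le Bf\le L_0g$, where $g=(j\one_{(\rho,1]})*f$ is bounded and continuous on $\Rd$. Put $I_V=g(z_0)$. Then $Q_sg(z)=I_V\,\p_z(\tau_V>s)+o(1)$. The weight in the integral has total mass $1$, and mass at least $1/2$ on $[0,t/M]$. This proves \eqref{asy}. Also $I_{\Rd}>0$, because $z_0$ can be joined to $U$ by $M$ equal steps of length in $(\rho,1)$.

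Now integrate \eqref{fact} over $y\in U$, noting that $\Psi(t,y)\to1$ uniformly on $U$, and let $t\to0$. By \eqref{two} and \eqref{asy}, the starting point $x'$ gives $I_D\gtrsim I_{\Rd}$, while the starting point $x$ gives $I_D\lesssim M^{-\eta}I_{\Rd}$. The constants do not depend on $M$ or $U$, so we have a contradiction for large $M$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, \emph{Trans. Amer. Math. Soc.} 361 (2009), 1963--1999.
\bibitem{BGR10} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, \emph{Ann. Probab.} 38 (2010), 1901--1923.
\bibitem{BGR14} K. Bogdan, T. Grzywny and M. Ryznar, Dirichlet heat kernel for unimodal L\'evy processes, \emph{Stochastic Process. Appl.} 124 (2014), 3612--3650.
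\bibitem{CKK09} Z.-Q. Chen, P. Kim and T. Kumagai, On heat kernel estimates and parabolic Harnack inequality for jump processes on metric measure spaces, \emph{Acta Math. Sin. (Engl. Ser.)} 25 (2009), 1067--1086.
\bibitem{CKK11} Z.-Q. Chen, P. Kim and T. Kumagai, Global heat kernel estimates for symmetric jump processes, \emph{Trans. Amer. Math. Soc.} 363 (2011), 5021--5055.
\bibitem{CKS10} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian, \emph{J. Eur. Math. Soc.} 12 (2010), 1307--1329.
\bibitem{CKS12} Z.-Q. Chen, P. Kim and R. Song, Sharp heat kernel estimates for relativistic stable processes in open sets, \emph{Ann. Probab.} 40 (2012), 213--244.
\bibitem{CKS14} Z.-Q. Chen, P. Kim and R. Song, Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes, \emph{Proc. Lond. Math. Soc.} 109 (2014), 90--120.
\bibitem{CK} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces, \emph{Probab. Theory Related Fields} 140 (2008), 277--317.
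\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v cek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, \emph{J. Math. Pures Appl.} 143 (2020), 208--256.
\bibitem{CS} S. Cho and R. Song, Approximate factorizations for non-symmetric jump processes, arXiv:2504.14763.
\bibitem{FPY} P. Fitzsimmons, J. Pitman and M. Yor, Markovian bridges: construction, Palm interpretation, and splicing, in \emph{Seminar on Stochastic Processes, 1992}, Birkh\"auser, 1993, 101--134.
\bibitem{GKPZ} A. Grigor'yan, Yu. Kondratiev, A. Piatnitski and E. Zhizhina, Pointwise estimates for heat kernels of convolution-type operators, \emph{Proc. Lond. Math. Soc.} 117 (2018), 849--880.
\bibitem{GKK} T. Grzywny, K.-Y. Kim and P. Kim, Estimates of Dirichlet heat kernel for symmetric Markov processes, \emph{Stochastic Process. Appl.} 130 (2020), 431--470. Numbering as in arXiv:1512.02717.
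\bibitem{KS} K. Kaleta and P. Sztonyk, Small-time sharp bounds for kernels of convolution semigroups, \emph{J. Anal. Math.} 132 (2017), 355--394.
\bibitem{KK} K.-Y. Kim and P. Kim, Two-sided estimates for the transition densities of symmetric Markov processes dominated by stable-like processes in $C^{1,\eta}$ open sets, \emph{Stochastic Process. Appl.} 124 (2014), 3055--3083.
\bibitem{MS} J. Ma\l ecki and G. Serafin, Dirichlet heat kernel for the Laplacian in a ball, \emph{Potential Anal.} 52 (2020), 545--563.
\bibitem{NN} C. T. Ng and K. Nikodem, On approximately convex functions, \emph{Proc. Amer. Math. Soc.} 118 (1993), 103--108.
\bibitem{SW} P. Svinger and M. Weidner, Dirichlet heat kernel estimates for parabolic nonlocal equations, arXiv:2512.01919.
\end{thebibliography}

\end{document}
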